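\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\tr{\mathop{\rm tr}\nolimits}
\newcommand\bx{{\bf x}}
\newcommand\av[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\title{MELTING OF HOLOGRAPHIC INSTANTON CRYSTALS\\ AT HIGH DENSITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baryons of the Sakai--Sugimoto model are instantons, and under compression their crystals are expected to become four-dimensional lattices that extend into the holographic direction. We show that such lattices are not the ground state at high density. We construct an exact triply periodic instanton whose density is constant, up to exponentially small terms, in a slab of arbitrarily large thickness. It realizes the instanton bag proposed by Bolognesi, and it minimizes the next-to-leading energy over all periodic self-dual fields up to a bounded surface term. We then give up self-duality and treat the full Yang--Mills--Chern--Simons energy in the curved background. For densities $\lambda^{3/2}\ll\rho/M^3\lesssim\lambda^2$, a stack of bags shows that the ground state energy per baryon is that of a structureless fluid up to $o(N_cM)$. Every state that comes this close to the minimum has a baryon density that is uniform on the scale of the instanton size. No two-body approximation is made and no lattice type is assumed.
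\end{abstract}

\section{Introduction}

The description of cold baryonic matter as a crystal of solitons goes back to the Skyrme model. Klebanov~\cite{Klebanov} studied a cubic lattice of skyrmions, and Goldhaber and Manton~\cite{GM} observed that it gains symmetry under compression. Holography gave the problem a new form. In the model of Sakai and Sugimoto~\cite{SS} a baryon is an instanton of the flavor gauge field, living in three space dimensions and the holographic dimension $z$~\cite{Hata}. At large 't~Hooft coupling $\lambda$ all self-dual fields have the same leading energy $\lambda N_cM$ per baryon, where $M$ is the meson mass scale. The state of matter is decided at the next order, $N_cM$. There a potential pulling the instantons toward $z=0$ competes with their Coulomb repulsion.

Kaplunovsky, Melnikov and Sonnenschein studied this competition in Refs.~\cite{Popcorn,KS,Review}. They found that a compressed chain of instantons breaks up into more and more layers. They proposed that the same ``popcorn'' transitions turn a three-dimensional crystal into a four-dimensional lattice of instantons, dual to the quark liquid. Their calculations with oriented instantons concern one- and two-dimensional arrays in an auxiliary trap, and the review~\cite{Review} leaves the passage from three to four dimensions open. Three-dimensional crystals have since been analyzed with two-body forces, in flat space by J\"arvinen, Kaplunovsky and Sonnenschein~\cite{JKS} and in the curved background by Bartolini, Gudnason, Mager and Rebhan~\cite{BGMR}. However, the instantons start to climb the holographic direction at densities $\rho\sim\lambda^{3/2}M^3$. At this point they overlap, and two-body forces no longer describe them.

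Higher densities have been treated by averaging over space. Rozali, Shieh, Van Raamsdonk and Wu~\cite{Rozali} described a fluid of point-like instantons which fills a slab with a sharp edge. Other spatially averaged ans\"atze give layers~\cite{PS,ESZ}; see Ref.~\cite{KovS} for a recent review. Averaging does not tell us the microscopic structure. One would expect the true energy to exceed that of the fluid by the self-energy and lattice energy of the individual instantons, which are of order $N_cM$ per baryon.

The work closest to ours is that of Bolognesi~\cite{Bolognesi}. He patched two monopole walls~\cite{Ward} around a constant abelian self-dual field, called the result an instanton bag, and minimized its energy in the thin wall approximation. He offered it as a candidate for the dense phase, and noted that he could not compare it with other configurations to decide which is the minimum.

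Here we make this comparison, for two flavors, against all spatially periodic fields with unit cells of any size and shape. Throughout, $c$ and $C$ are positive constants that do not depend on the density, the coupling or the unit cell. The results are the following.

\begin{enumerate}
\item[(A)] The bag exists as an exact self-dual field, with walls of bounded thickness at any sufficiently large separation.

\item[(B)] Consider the next-to-leading energy used in Refs.~\cite{Popcorn,KS,Review}, on the whole self-dual moduli space. For $\rho\ge C\lambda^{3/2}M^3$ its infimum per unit volume is
\be
-\frac{\pi^4N_c\,\rho^3}{12\lambda^3M^5}+\sigma(\rho),\qquad
c\le\frac{\sigma(\rho)}{N_c\lambda^{3/2}M^4}\le C,
\label{resB}
\ee
apart from a term proportional to $\rho^2$ which is common to all configurations. The cubic term is the one Bolognesi found for his ansatz.

\item[(C)] Consider the full static Yang--Mills--Chern--Simons energy, without self-duality and without expanding the metric. Let $\mathcal E(\rho)$ be its infimum per unit volume and $\mathcal E_*(\rho)$ the energy of the fluid. For any fixed $K$, large $\lambda$ and $C\lambda^{3/2}\le\rho/M^3\le K\lambda^2$,
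\be
0\le\frac{\mathcal E-\mathcal E_*}{\rho}\le
C N_cM\left(\frac{\lambda^{3/2}M^3}{\rho}+\frac{\log^3\lambda}{\lambda^{1/5}}\right).
\label{resC}
\ee
Here $C$ may depend on $K$ and on the background. Thus the expected correction of order $N_cM$ per baryon is absent at high density.

\item[(D)] In both settings, a state whose energy per baryon is within $o(N_cM)$ of the fluid has vanishing density contrast on the scale of the instanton size. A four-dimensional lattice of distinct instantons therefore loses to the bags by an energy of order $N_cM$ per baryon.
\end{enumerate}

The paper is organized as follows. In section~\ref{sec:model} we set up the two energy functionals and derive their lower bounds. In section~\ref{sec:exact} we construct the exact solution and establish (A). In section~\ref{sec:dense} we use it to derive (B), (C) and (D). Section~\ref{sec:summary} lists the conclusions and the remaining problems.

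\section{Holographic QCD at Finite Density}
\label{sec:model}

\subsection{Energy of the baryons}

We use a coordinate $z=x_4$ in which the five-dimensional metric is conformally flat, and define $\lambda$ and $M$ as in Ref.~\cite{Review} by
\be
\frac{8\pi^2}{g^2_{\rm YM}(z)}=\lambda N_cM\,H(Mz),\qquad H(s)=1+s^2+O(s^4).
\ee
We assume that $H$ is even and smooth on a finite interval $|s|<s_\infty$, and that $(H^2)''>0$. In particular $H\ge1$. The antipodal Sakai--Sugimoto model has
\be
H=(1+Z^2)^{1/3},\qquad ds=\frac{dZ}{\sqrt3\,(1+Z^2)^{2/3}},\qquad (H^2)''=4+\tfrac{20}{3}Z^2,
\label{SSprofile}
\ee
so it satisfies these assumptions.

Let us measure lengths in the unit $l$, which is of the order of the instanton radius, and energy per three-volume in the unit $\sqrt2N_cM/4\pi^2l^3$, where
\be
l=\frac{\sqrt\gamma}{M},\qquad \gamma=\frac1{\sqrt2\,\lambda},\qquad h(z)=H(\sqrt\gamma\,z).
\ee
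For an $SU(2)$ field on the four-dimensional space we define
\be
n=\tfrac1{16}\epsilon^{\kappa\lambda\mu\nu}\tr F_{\kappa\lambda}F_{\mu\nu},\qquad
m=\tfrac18\tr F_{\mu\nu}F_{\mu\nu},\qquad |n|\le m .
\ee
The instanton number density is $n/2\pi^2$, and $m=n$ for self-dual fields. We admit all smooth fields of finite energy per volume for which $m$ and $n$ are periodic under some lattice in $\R^3$. We write $\langle f\rangle$ for the average over $\bx$ at fixed $z$, and $\av f=\int dz\,\langle f\rangle$. The baryon density is fixed by
\be
\av n=2w,\qquad w=\pi^2l^3\rho .
\label{constraint}
\ee
High density means $w\gg1$.

The Chern--Simons term makes $n$ a source for the abelian electric potential. The static energy is
\be
W=\av{\gamma^{-1}h\,m+h|\nabla\phi|^2},\qquad -\nabla\cdot(h\nabla\phi)=n,
\label{Wfull}
\ee
with $\phi=0$ at both ends of the $z$ interval. This is the functional of (C).

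If $\lambda\to\infty$ at fixed $w$, the first term forces self-duality. The next-to-leading energy is then~\cite{Hata,Review}
\be
W_0=\av{z^2n+n\,\mathcal Gn},
\label{Wflat}
\ee
to be minimized over self-dual fields on $\R^4$. Here $\mathcal G$ inverts $-\nabla^2$. Its kernel is $e^{-|q||z-z'|}/2|q|$ for a spatial wave vector $q\ne0$, and $-|z-z'|/2$ for $q=0$. This choice omits the infrared term proportional to $\rho^2$, which is the same for all configurations. In the original units, (\ref{Wflat}) is the familiar sum of $\lambda N_cM^3\int z^2I$ and $(N_c/4\lambda M)\iint II'/|x-x'|^2$, with $I$ the instanton density. It is the functional of (B).

\subsection{Fluid approximation as a lower bound}

Let us forget for a moment that $n$ comes from a gauge field, and minimize over all charge distributions. This is the fluid of Ref.~\cite{Rozali}, here with the Yang--Mills action. The solution is
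\be
n_*(z)=\frac{(hh')'}{2\gamma}\quad\text{for }|z|<w_*,\qquad
h(w_*)h'(w_*)=2\gamma w,
\label{fluid}
\ee
and $n_*=0$ outside. Let $\phi_*$ be its potential and $W_*$ its energy, computed with $m=n_*$. Inside the slab $\phi_*'=-h'/2\gamma$, so $h/\gamma+2\phi_*$ equals a constant $\mu$ there. Put
\be
U=h/\gamma+2\phi_*-\mu .
\ee
For $z>w_*$ we have $U'=(hh'-2\gamma w)/\gamma h\ge0$. Since $\phi_*$ is largest at $z=0$, we also have $\mu-2\phi_*\ge1/\gamma$. Hence $0\le U\le h/\gamma$, and $U=0$ in the slab.

We now complete the square in the electric energy, as is usual in potential theory. Using $\av{n-n_*}=0$, we find for every admissible field
\be
\Delta\equiv W-W_*=\av{\gamma^{-1}h\,(m-n)+Un}+\av{h|\nabla(\phi-\phi_*)|^2}.
\label{split}
\ee
The first integrand is non-negative. This is clear where $n\ge0$. Where $n<0$ it follows from $m-n\ge2|n|$ and $U\le h/\gamma$. Thus $\Delta\ge0$. The excess energy per baryon in physical units is $N_cM\Delta/(2\sqrt2\,w)$.

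For the flat functional the same steps give $n_*=1$ for $|z|<w_*=w$ and $n_*=0$ outside, and
\be
\Delta\equiv W_0+\tfrac23w^3=\av{(|z|-w)_+^2\,n}+\av{|\nabla v|^2},\qquad v=\mathcal G(n-n_*).
\label{splitflat}
\ee
In physical units $-\frac23w^3$ is the cubic term in (\ref{resB}).

There is a convenient upper bound for the last terms of (\ref{split}) and (\ref{splitflat}). If $X$ is any periodic vector field with $\nabla\cdot X=n-n_*$, integration by parts and the Cauchy--Schwarz inequality give
\be
\av{h|\nabla(\phi-\phi_*)|^2}\le\av{|X|^2},\qquad\text{respectively}\qquad
\av{|\nabla v|^2}\le\av{|X|^2}.
\label{Thomson}
\ee

A gauge field can approach the fluid energy only if its density is nearly constant. Constant self-dual fields exist~\cite{tHooft}: the abelian field $F_{12}=F_{34}=\tau_3$ has exactly $n=1$. Our task is to make such a field end at $|z|=w$ at a bounded cost.

\section{Exact Solutions}
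\label{sec:exact}

Let $b=\sqrt{2\pi}$, and let $\xi=\big||z|-w\big|$ be the distance from the nearer edge of the slab. The precise form of (A) is as follows.

\emph{There is a number $w_0$ such that for every $w\ge w_0$ a smooth self-dual $SU(2)$ field on $\R^4$ exists with these properties. It is periodic up to gauge transformations under the lattice
\be
\Lambda=b\Z\times b\Z\times\frac{\pi}{2w}\Z ,
\ee
it has instanton number one per cell, and}
\be
\big|\,n-\mathbf 1_{|z|<w}\big|\le Ce^{-c\xi}.
\label{bag}
\ee

We use the Nahm transform. Charge one instantons on $T^3\times\R$ correspond to abelian monopoles on the dual torus, as found by van Baal~\cite{vanBaal}; the general correspondence is studied in Refs.~\cite{Charbonneau,CH}, and the analogous data for monopole walls in Ref.~\cite{CW}. We need estimates that are uniform in $w$, so we carry out the construction directly.

\subsection{Nahm data}

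The dual torus has coordinates $k=(k_\perp,k_3)$ with periods $(b,b,4w)$. We put two positive Dirac monopoles at $(0,0,w)$ and $(b/2,b/2,w)$, and two negative ones at $(0,0,-w)$ and $(b/2,b/2,-w)$. Let $\hat T$ be the torus with these four points removed. The Higgs field is
\be
\Phi=\Phi_0(k_3)+\vartheta,\qquad
\vartheta=\sum_{j\in\Z}(-1)^j\sum_q\frac{e^{iq\cdot k_\perp-|q|\,|k_3-(2j+1)w|}}{|q|}.
\label{Higgs}
\ee
Here $q$ runs over the nonzero vectors $b(j_1,j_2)$ with integer $j_1,j_2$ and even $j_1+j_2$. The function $\Phi_0$ is the triangular wave equal to $k_3$ on $[-w,w]$ and to $2w-k_3$ on $[w,3w]$. By Poisson summation, $-\nabla^2\Phi$ is a sum of delta functions of strength $\pm2\pi$ at the four points.

Let $t=w-|\Phi_0|$ be the distance from the planes $k_3=\pm w$, and $r_\pm$ the distance from the nearest positive or negative monopole. Uniformly in $w\ge1$,
\be
\Big|\vartheta-\frac1{2r_+}+\frac1{2r_-}\Big|\le C,\qquad
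|\partial^\alpha\vartheta|\le C_\alpha e^{-bt}\quad\text{for }t\ge1 .
\label{theta}
\ee

The flux of $\nabla\Phi$ is $\mp2\pi$ through small spheres around the monopoles, and $b^2=2\pi$ through the torus $k_3=0$. It vanishes through the tori $k_1=b/4$ and $k_2=b/4$, because $\Phi$ changes sign under $k_3\to k_3+2w$. These surfaces generate the second homology of $\hat T$. So there is a line bundle on $\hat T$ with a connection $\hat a$ obeying ${\rm curl}\,\hat a=-\nabla\Phi$.

For $x=(\bx,z)\in\R^4$ define
\be
Q_j=-i\frac{\partial}{\partial k_j}-\hat a_j-x_j,\qquad Q_4=\Phi-z,\qquad
D=\sigma_jQ_j-iQ_4,\qquad L=\sum_{\mu=1}^4Q_\mu^2 .
\ee
The commutators are $[Q_i,Q_j]=-i\epsilon_{ijk}\partial_k\Phi$ and $[Q_j,Q_4]=-i\partial_j\Phi$. On smooth spinors of compact support in $\hat T$ they give
\be
D^\dagger D=L,\qquad DD^\dagger=L+2\sigma\cdot\nabla\Phi .
\label{Weitz}
\ee

\subsection{Spectral gap}

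We claim that for large $w$, and for all $x$,
\be
L\ge c\,\big(1+(|z|-w)_+^2\big).
\label{gap}
\ee
Let $\psi$ be smooth with compact support in $\hat T$, and $f=|\psi|$. We shall use the diamagnetic inequality $|\nabla f|^2\le\sum_{j=1}^3|Q_j\psi|^2$.

By (\ref{theta}) there is a $t_0$ such that on every slice $k_3={\rm const}$ with $t\ge t_0$ the function $\partial_3\Phi$ has one sign and modulus at least $\frac12$. On such a slice
\be
\|Q_1\psi\|^2+\|Q_2\psi\|^2\ge|\langle\psi,[Q_1,Q_2]\psi\rangle|\ge\tfrac12\|\psi\|^2 .
\ee
The remaining slices are controlled by the Poincar\'e inequality along $k_3$,
\be
\int_{t<t_0}f^2\le C\int_{t<2t_0}|\nabla f|^2+C\int_{t_0<t<2t_0}f^2 .
\ee
Together these give $L\ge c$.

Next let $z=w+\xi$ with $\xi$ large. By (\ref{theta}), $z-\Phi\ge\xi/2$ wherever $r_+\ge R=2/\xi$. Hence $\int_{r_+\ge R}f^2\le4\xi^{-2}\langle\psi,L\psi\rangle$. In the small balls we use
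\be
\int_{r_+<R}f^2\le CR^2\int_{r_+<2R}|\nabla f|^2+C\int_{R<r_+<2R}f^2 .
\ee
This gives $L\ge c\xi^2$. For $z<-w$ the argument is the same with $r_-$, and (\ref{gap}) follows.

\subsection{The self-dual field}

From now on $D$ denotes the closure of the operator defined on compactly supported spinors. Its domain does not depend on $x$, since $x$ enters through bounded terms. By (\ref{Weitz}), $D^\dagger D$ is the Friedrichs extension of $L$. Its inverse $G$ is bounded by (\ref{gap}) and commutes with the $\sigma_j$. The operator
\be
P(x)=1-DGD^\dagger
\ee
is the orthogonal projector on the square integrable solutions of $D^\dagger\psi=0$. It depends smoothly on $x$ in operator norm, so its rank is constant.

The gauge field is the connection $P\,d$ on the range of $P$. We compute its curvature in the usual way~\cite{CG}. Differentiating $PD=0$ gives $P\,dP\,(1-P)=-P\,dD\,GD^\dagger$, and therefore
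\be
iF=P\,dP\wedge dP\,P=P\,dD\,G\wedge dD^\dagger P .
\ee
These are identities between operators on Hilbert space, so no boundary terms at the monopoles arise. Since $dD\wedge dD^\dagger=2i\sigma_k\omega_k$, where $\omega_k=\frac12\epsilon_{ijk}dx_i\wedge dx_j+dx_k\wedge dx_4$ are the self-dual two-forms, we obtain
\be
F=F_k\,\omega_k,\qquad F_k=2P\sigma_kGP,\qquad n=\tfrac12\sum_k\tr F_k^2 .
\label{curv}
\ee
The field is self-dual. For $\ell\in\Lambda$ the function $e^{i\ell\cdot k}$ is single valued and $P(x+\ell)=e^{i\ell\cdot k}P(x)e^{-i\ell\cdot k}$, so the field is periodic. Finally, (\ref{gap}) and $\|DG\|=\|G\|^{1/2}$ imply
\be
\|F_k\|\le\frac{C}{1+(|z|-w)_+^2},\qquad \|\partial_\mu P\|\le\frac{C}{1+(|z|-w)_+}.
\label{crude}
\ee

\subsection{Inside the bag}

Let $|z|=w-\xi$ with $\xi$ large. The function $\Phi_0-z$ vanishes at $k_+=z$, with slope $+1$, and at $k_-=2w-z$, with slope $-1$. Consider the two disjoint regions $J_\pm=\{|k_3-k_\pm|<\xi/2\}$, in which $t\ge\xi/2$.

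In $J_\pm$, divide each mode of $\vartheta$ by $\pm|q|$ as appropriate to get a harmonic function $\eta$ with $\partial_3\eta=\vartheta$. The field $a'=e_3\times\nabla\eta$ is exponentially small and obeys ${\rm curl}\,a'=-\nabla\vartheta$. Hence $\hat a-a'$ has constant curvature. It follows that in $J_\pm$ our operators differ, by terms with coefficients $O(e^{-c\xi})$, from model operators on $T^2\times\R$ with
\be
[Q_1,Q_2]=[Q_3,Q_4]=\mp i,\qquad Q_4=\pm(k_3-k_\pm).
\ee

The model is a sum of two oscillators. The two-torus carries one quantum of flux, so its lowest Landau level is non-degenerate. The model $L$ therefore has a simple lowest eigenvalue $2$, followed by $4$. By (\ref{Weitz}), the model $DD^\dagger=L\pm2\sigma_3$ has exactly one zero mode, and the rest of its spectrum is at least $2$. The zero mode has $\sigma_3=\mp1$ and $L=2$, and it is a Gaussian in $k_3-k_\pm$.

Cut off these two modes smoothly inside $J_\pm$ and normalize them. The resulting spinors $\psi_\pm$ have disjoint supports and satisfy
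\be
\|D^\dagger\psi_\pm\|+\|(L-2)\psi_\pm\|\le Ce^{-c\xi}.
\ee
Because $G$ and $DG$ are uniformly bounded,
\be
P\psi_\pm=\psi_\pm+O(e^{-c\xi}),\qquad G\psi_\pm=\tfrac12\psi_\pm+O(e^{-c\xi}).
\label{quasi}
\ee
In particular, the rank of $P$ is at least two for large $w$.

Let us show that there are no other zero modes. It is enough to take $x=0$. Let $D^\dagger\psi=0$ and $\|\psi\|=1$. Choose a partition of unity $\chi_++\chi_-+\chi_\uparrow+\chi_\downarrow=1$ depending on $k_3$, with derivatives $O(1/w)$ and with supports in $J_+$, $J_-$, $\{\Phi_0>w/4\}$ and $\{\Phi_0<-w/4\}$. Each piece obeys $\|D^\dagger\chi\psi\|\le C/w$. By the gap of the model, $\chi_\pm\psi$ is within $C/w$ of a multiple of $\psi_\pm$.

The piece $\psi'=\chi_\uparrow\psi$ contains the positive monopoles, where some care is needed. For a Lipschitz weight $0\le\beta\le1$ vanishing near them, the imaginary part of $\langle\beta\psi',D^\dagger\psi'\rangle$ gives
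\be
\int\big(\beta\Phi-\tfrac12|\nabla\beta|\big)|\psi'|^2\le\|\psi'\|\,\|D^\dagger\psi'\| .
\label{weight}
\ee
Take $\beta=\min\{1,(r_+-\delta)_+/\varepsilon\}$ and let $\delta\to0$ at fixed $\varepsilon$. This is allowed because $\beta\Phi$ and $\nabla\beta$ stay bounded. On the support of $\psi'$ we have $\Phi\ge w/4-C+1/(2r_+)$. For $r_+<\varepsilon$ the term $\beta/(2r_+)$ cancels $\frac12|\nabla\beta|$ exactly, so the bracket in (\ref{weight}) is at least $\beta(w/4-C)$. Letting $\varepsilon\to0$ we find $\|\psi'\|\le C/w^2$. With the signs reversed, the same holds for $\chi_\downarrow\psi$.

Every normalized zero mode is thus within $C/w$ of the span of $\psi_+$ and $\psi_-$. A space of three or more zero modes would contain one orthogonal to this span. So the rank is exactly two.

Now $P\psi_\pm$ is an almost orthonormal basis, and (\ref{curv}) and (\ref{quasi}) give
\be
F=-\tau_3\,\omega_3+O(e^{-c\xi}),\qquad n=1+O(e^{-c\xi}).
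\ee
Together with (\ref{crude}) this proves (\ref{bag}) for $|z|\le w$, and in any bounded neighborhood of the walls.

The two-form $\tr F$ is closed and self-dual, so its coefficients are harmonic. They are periodic in $\bx$ and vanish as $|z|\to\infty$. By the maximum principle $\tr F=0$, and on $\R^4$ the gauge group reduces to $SU(2)$.

\subsection{Outside the bag}

Let $|z|=w+\xi$ with $\xi$ large. So far we know that $|F|\le C/\xi^2$. We will improve this to exponential decay by using the holonomy $\Omega(x)$ around the circle $x+[0,b]e_1$.

Along this circle a parallel section obeys $\partial_1\psi=(\partial_1P)\psi$, so by (\ref{crude}) it changes by $O(1/\xi)$. Hence $\Omega=PVP+O(1/\xi)$ with $V=e^{-ibk_1}$.

The shift of $k$ by $(b/2,b/2,0)$ preserves $\Phi$, and therefore preserves $\hat a$ up to a gauge transformation and a constant one-form. It defines a unitary operator $S$ with
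\be
SP(x)S^{-1}=P(x+x_0),\qquad SVS^{-1}=-V,
\ee
where $x_0$ is a spatial vector in the unit cell of $\Lambda$. Using (\ref{crude}) again,
\be
\tr P(x)V=-\tr P(x+x_0)V=-\tr P(x)V+O(1/\xi).
\ee
So $\tr\Omega=O(1/\xi)$, and the two eigenvalues of $\Omega$ are nearly opposite. Since $\det\Omega$ is constant, they can be labeled consistently.

Let $u$ be the difference of the two spectral projectors of $\Omega$. It is covariantly constant along $x_1$. The standard formula for the variation of a holonomy gives
\be
|\nabla u(x)|\le C\int_0^b|F(x+se_1)|\,ds .
\label{gradu}
\ee
Write $F_k=B_ku+F_k^\perp$ and $f(z)=\langle|F|^2\rangle$. On $F^\perp$ the holonomy acts as a rotation by an angle close to $\pi$. Integrating along the circles we get
\be
\langle|F^\perp|^2\rangle\le C\langle|\nabla_1F|^2\rangle .
\ee

For the diagonal part, consider an eigenline of $u$. Its curvature is $\pm B_k\omega_k+O(|\nabla u|^2)$. Its fluxes through the spatial two-tori are multiples of $2\pi$ and are $O(\xi^{-2})$, so they vanish. Averaging over parallel tori and using (\ref{gradu}) gives $|\langle B_k\rangle|\le Cf$. All periods of $\Lambda$ are at most $b$, so the Poincar\'e inequality holds on the cell with a uniform constant. Since $|\nabla B_k|\le C(|\nabla F|+|\nabla u||F|)$, we obtain
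\be
f\le C\langle|\nabla F|^2\rangle+C\xi^{-4}f .
\label{poinc}
\ee

For a self-dual field the Bianchi identity and the Yang--Mills equation give $|\nabla_\mu\nabla_\mu F|\le C|F|^2$. Together with (\ref{poinc}), this yields
\be
f''\ge2\langle|\nabla F|^2\rangle-C\xi^{-2}f\ge cf
\ee
for large $\xi$. A bounded non-negative solution of this inequality decays exponentially. Finally $\nabla^2|F|^2\ge-C|F|^2$, so the mean value inequality on unit balls turns the bound on $f$ into $|F|\le Ce^{-c\xi}$. This completes the proof of (\ref{bag}).

\subsection{Truncated bags and instanton number}
\label{sec:trunc}

Outside the slab choose the gauge $A_z=0$. Then $\partial_zA_i=F_{zi}$, so $A$ tends exponentially to a flat connection $A_\infty$ at each end. For $g\ge2$ replace $A$ by
\be
A_\infty+\chi(z)(A-A_\infty),
\ee
where $\chi=1$ for $|z|\le w+g-2$ and $\chi=0$ for $|z|\ge w+g-1$. We call this the bag truncated at distance $g$. It is flat near both ends, it still obeys (\ref{bag}), and
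\be
\av{m-n}\le Ce^{-cg}.
\label{cutcost}
\ee
The change in $n$ is the divergence of a periodic Chern--Simons current that vanishes inside the slab and at infinity. So the charge on each side is unchanged.

A flat $U(2)$ connection on a three-torus is a sum of flat line bundles, and can be joined to the trivial one through flat connections. The truncated field therefore closes up to a field on a four-torus with the same instanton number, which must be an integer. The cell has volume $\pi^2/w$, and (\ref{bag}) gives $\av n=2w+O(1)$. The instanton number per cell is thus $1+O(1/w)$. For large $w$ it equals one, and $\av n=2w$ exactly. This establishes (A).

We make one last adjustment. By (\ref{bag}), a bounded translation in $z$ makes $\int dz\,\langle n\rangle$ equal to $w$ on each side of $z=0$. The estimates survive with a new constant $C$. Put $\delta n=n-\mathbf 1_{|z|<w}$ and
\be
X_i=\partial_i(\nabla_\bx^2)^{-1}\big(\delta n-\langle\delta n\rangle\big),\qquad
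X_4=\int_{-\infty}^zdz'\,\langle\delta n\rangle .
\ee
The component $X_4$ vanishes at $z=0$ and at $z=\pm\infty$, so $|X_4|\le Ce^{-c\xi}$. Nonzero reciprocal vectors of $\Lambda$ have length at least $b$, so $\sum_i\langle X_i^2\rangle\le b^{-2}\langle\delta n^2\rangle$. Hence
\be
\nabla\cdot X=\delta n,\qquad \av{|X|^2}\le C .
\label{Xbag}
\ee
This holds for the exact bag and for the truncated one. In the second case $X$ vanishes for $|z|\ge w+g$.

\section{Holographic Baryons at High Densities}
\label{sec:dense}

\subsection{Self-dual approximation}
\label{sec:flat}

Insert the exact bag in (\ref{splitflat}). The first term is bounded by (\ref{bag}), and the second by (\ref{Thomson}) and (\ref{Xbag}). So the bag has $\Delta\le C$, which is the upper bound in (\ref{resB}).

For the lower bound, take any admissible self-dual field. Let $B(y,r)$ denote a ball in $\R^4$, and put
\be
\delta(y)=\int_{B(y,1)}|\nabla v|^2 .
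\ee
Let $\zeta$ be a standard cutoff, supported in a ball of radius $2r$ inside $B(y,1)$ and equal to one on the concentric ball of radius $r$. Since $n-n_*=-\nabla^2v$,
\be
\Big|\int\zeta\,(n-n_*)\Big|\le Cr\,\delta(y)^{1/2}.
\label{test}
\ee
As $n\ge0$ and $n_*\le1$, the integral of $n$ over the smaller ball is at most $C(r^4+r\delta^{1/2})$.

We now use Uhlenbeck's regularity theorem~\cite{Uhlenbeck,DK}. It states that a self-dual field whose action in a ball of radius $r$ is below a universal threshold obeys $|F|\le C/r^2$ and $|\nabla F|\le C/r^3$ at the center. Choosing first $r$ and then $\delta_0$ small, we conclude that
\be
\delta(y)\le\delta_0\quad\Longrightarrow\quad|\nabla n|\le C\ \text{ in }B(y,\tfrac12).
\label{Lip}
\ee

Let $y$ lie on the edge $z=w$, where $n_*$ jumps by one, and suppose $\delta(y)\le\delta_0$. If $n(y)\ge\frac12$, then (\ref{Lip}) gives $n-n_*\ge\frac14$ in a ball of fixed radius just outside the slab. If $n(y)<\frac12$, it gives $n-n_*\le-\frac14$ in such a ball just inside. In both cases (\ref{test}) implies $\delta(y)\ge c$. So $\delta(y)\ge\min(c,\delta_0)$ at every point of the edge. Averaging over the edge gives $\Delta\ge c$, and (B) is proved.

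\subsection{Beyond self-duality: a stack of bags}

We return to the full functional (\ref{Wfull}). Assume $\rho\le K\lambda^2M^3$, in the range where the fluid (\ref{fluid}) fits in a fixed compact part of the interval, $\sqrt\gamma\,w_*\le s_1<s_\infty$. For the model (\ref{SSprofile}) such an $s_1$ exists for every $K$, since $HH'$ is unbounded. For a general $H$ this is a condition on $K$, which we include in (C). Then in the slab
\be
c\le n_*\le C,\qquad |n_*'|\le C\gamma|z|\le C\sqrt\gamma,
\label{slow}
\ee
and $c\le w_*/w\le C$. Just outside the slab $U\le C(|z|-w_*)^2$. We will show that
\be
\inf\Delta\le C\big(1+w\,\gamma^{1/5}\log^3(1/\gamma)\big),
\label{goal}
\ee
which is (\ref{resC}).

The fluid density is no longer constant, so we approximate it by steps. To fill an interval $I$ with a charge $q$, put
\be
\kappa=(q/|I|)^{1/4},\qquad w'=\kappa|I|/2 .
\ee
If $w'\ge w_0$, take the bag of half-width $w'$, truncate it at distance $\kappa g$, shrink it by the factor $\kappa$, and center it on $I$. We call the result a block. It has $\av n=q$, and it is flat farther than $g$ from $I$. By (\ref{cutcost}) and (\ref{Xbag}), its density differs from $(q/|I|)\mathbf 1_I$ by $\nabla\cdot X$, where $X$ is supported within $g$ of $I$ and
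\be
\av{|X|^2}\le C\kappa^5,\qquad \av{m-n}\le C\kappa^3e^{-c\kappa g}.
\ee
All our blocks will have $\kappa\ge c$. We choose $g$ to be a sufficiently large constant times $\log(1/\gamma)$, so that $\gamma^{-1}\av{m-n}\le C$ for each of them.

A flat field on $\R^3$ times an interval is pure gauge. Therefore blocks whose intervals are more than $2g$ apart join into one smooth field. Let $n_0(z)$ be the corresponding step profile, and $E(z)=\int_{-\infty}^z(n_0-n_*)$. Then (\ref{split}) and (\ref{Thomson}) give
\be
\Delta\le C\sum_{\rm blocks}(1+\kappa^5)+2\int dz\,E^2+\av{Un}.
\label{stack}
\ee

Suppose first that $2w_*<\gamma^{-1/5}$. We use a single block with $I=[-w_*,w_*]$ and $q=2w$. It is admissible once $w$ exceeds a fixed constant. By (\ref{slow}), $|E|\le C\gamma w_*^3$, so $\int E^2\le C\gamma^2w_*^7\le C$. The term $\av{Un}$ receives only the exponential tails and is bounded. Hence $\Delta\le C$.

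Now suppose $2w_*\ge\gamma^{-1/5}$. Divide the slab into equal cells of length $T$ between $\gamma^{-1/5}$ and $2\gamma^{-1/5}$. Divide each cell into two margins of length $6g$ and a central interval. Fill the central interval with a block carrying the fluid charge of that interval. For this block $\kappa$ is of order one.

The margins cannot be left empty, since their missing charge would produce an electric field across the whole cell. In the middle of each margin we therefore put a thin dense block carrying the fluid charge $q$ of that margin, which is of order $g$. We take
\be
w'=w_0,\qquad \kappa=(q/2w_0)^{1/3},\qquad |I|=2w_0/\kappa .
\ee
For small $\gamma$ this thickness is less than $g$. All intervals are then more than $2g$ apart, and all blocks lie inside the slab, so $\av{Un}=0$.

The function $E$ vanishes at the ends of every margin and of every central interval. It is at most $Cg$ in the margins, and at most $C\sqrt\gamma\,T^2$ in the central intervals. One cell therefore contributes to (\ref{stack}) at most
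\be
C\big(g^{5/3}+g^3+\gamma T^5\big)\le Cg^3 .
\ee
There are at most $Cw\gamma^{1/5}$ cells, and (\ref{goal}) follows.

It remains to make the stack periodic. Change the numbers $\kappa$ and $w'$ of all blocks to nearby rational values, so that their lattices have a common sublattice. Then restore the constraint (\ref{constraint}) by one overall dilation. Both changes can be arbitrarily small and do not affect the estimates. This proves (C).

For the antipodal model (\ref{SSprofile}) the fluid energy is explicit. If $Z$ is the position of the edge of the slab, (\ref{fluid}) gives
\be
\rho=\frac{2\lambda^2M^3}{\sqrt3\,\pi^2}\,Z(1+Z^2)^{1/3},\qquad
\frac{d\mathcal E_*}{d\rho}=\lambda N_cM(1+Z^2)^{1/3}\Big[1+\frac{2Z}3\Big(\frac\pi2-\arctan Z\Big)\Big].
\ee
By (\ref{resC}), this determines the true energy per baryon at high density through order $N_cM$.

\subsection{Absence of four-dimensional lattices}

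Let $\zeta_r$ be a fixed smooth bump function of unit integral, scaled to radius $r\le1$. For any admissible field,
\be
\zeta_r*(n-n_*)=-\nabla\zeta_r*\big(h\nabla(\phi-\phi_*)\big),\qquad \int|\nabla\zeta_r|=C/r .
\ee
The function $h$ is bounded for $|z|\le w_*+1$. Young's inequality and (\ref{split}) therefore give
\be
\frac1{2w_*}\int_{-w_*}^{w_*}dz\,\big\langle|\zeta_r*(n-n_*)|^2\big\rangle\le\frac{C}{r^2}\,\frac{\Delta}{w}.
\label{melt}
\ee
The same holds for the flat functional, with $h=1$ and $v$ in place of $\phi-\phi_*$.

The left side is the mean square density contrast, resolved down to a fraction $r$ of the instanton size. On the right, $\Delta/w$ is the excess energy per baryon in units of $N_cM$, up to a numerical factor. By (B) and (C) its infimum tends to zero as $w\to\infty$, with $\lambda\to\infty$ in the case of (C). So the contrast of low-energy states tends to zero at every fixed resolution.

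Conversely, suppose that a fixed fraction of the slab is filled with a lattice of instantons of nonzero contrast. Then the left side of (\ref{melt}) stays bounded below, and the state exceeds the fluid by at least $cN_cM$ per baryon. This is so for every choice of the positions, radii and orientations. We have proved (D).

For self-dual fields the statement holds pointwise. Let $0<\varepsilon\le1$, and suppose that $|n(y)-1|>\varepsilon$ at a point with $|z|<w-1$. If $\delta(y)\le\delta_0$, then by (\ref{Lip}) the deviation exceeds $\varepsilon/2$, with one sign, in a ball of radius $c\varepsilon$. Inequality (\ref{test}) then gives $\delta(y)\ge c\varepsilon^8$. The same bound is trivial if $\delta(y)>\delta_0$. Now $\av\delta\le C\Delta$, and $\Delta\ge c$ accounts for the two unit layers at the edges. Hence
\be
\av{\mathbf 1\{|z|<w,\ |n-1|>\varepsilon\}}\le C\varepsilon^{-8}\Delta .
\ee
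For fields with energy no higher than the bag, $\Delta\le C$. The region where their density deviates from a constant by more than $\varepsilon$ thus has a bounded effective thickness, however thick the slab becomes.

\section{Summary}
\label{sec:summary}

We have determined the energy of dense holographic baryons through order $N_cM$ per baryon, for $\lambda^{3/2}\ll\rho/M^3\lesssim\lambda^2$, by matching upper and lower bounds. The lower bound is the energy of a fluid. The upper bound comes from exact instanton bags: one bag in the self-dual limit, and a stack of bags once the curvature matters. Overlapping instantons can merge into a field of constant density, and this removes their individual self-energies. A four-dimensional lattice cannot do so, and it is not the ground state in this range.

The periodic structure of our solutions is confined to their walls. This is consistent with the argument of Ref.~\cite{Rozali} that a gauge field with finite baryon density cannot be homogeneous in space. That argument does not, however, force the baryons to remain distinct in the bulk.

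Several problems remain. Our constants are not optimized, and we have not located the density at which the crystal melts. Popcorn transitions at $\rho\sim\lambda^{3/2}M^3$ are not excluded, and we say nothing against the dilute arrays in anisotropic traps studied in Refs.~\cite{Popcorn,KS,Review}. The value of the surface term $\sigma$ and the best lattice in the walls are unknown, and the exponent $1/5$ in (\ref{resC}) need not be optimal. We have shown that the density of low-energy states is uniform, but not that their field strength must be abelian. Finally, all results refer to the classical Yang--Mills--Chern--Simons theory. The Born--Infeld corrections, which become important at $\rho\sim\lambda^2M^3$, are left for future work.

\end{document}
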